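\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Finding Hamiltonian spheres in random complexes in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hamiltonian sphere in a $d$-dimensional complex is a subcomplex that is homeomorphic to $\mathbb{S}^d$ and contains every vertex. Luria \& Tessler located the threshold for one to appear in a random $2$-complex, and asked when such a sphere can be found efficiently. We answer this for random complexes up to a constant factor in the density: for every $d\geq 2$, a polynomial-time algorithm finds a Hamiltonian sphere in the Linial--Meshulam complex with high probability once $p\geq (C/n)^{1/d}$, where $C$ is an absolute constant. This order is best possible for $d=2$, and best possible for shellable spheres in every dimension.

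We extend the result to spanning homeomorphs of any fixed pure complex. We also find a spanning planar triangulation of $G(n,p)$ in polynomial time for $p\geq (C/n)^{1/3}$, which removes the logarithm from the construction of Bollob\'as \& Frieze.
\end{abstract}

\section{Introduction}

This paper is about a higher-dimensional version of the problem of finding a Hamilton cycle in a random graph. Let each set of $d+1$ vertices out of $n$ be declared a facet independently with probability $p$. For which $p$ can an efficient algorithm assemble some of these facets into a $d$-sphere that passes through all $n$ vertices? We show that $p=O(n^{-1/d})$ suffices. For $d=2$ this is within a constant factor of the density at which such a sphere first exists.

\subsection{Background and motivation}

For $d=1$ the question is well understood. P\'osa \cite{Posa} proved that $G(n,p)$ is Hamiltonian for $p\geq C\log n/n$, and the polynomial-time algorithm of Bollob\'as, Fenner \& Frieze \cite{BFF} succeeds as soon as a Hamilton cycle is likely to exist. For other spanning structures, thresholds have often been found by methods that yield no efficient algorithm. Examples are the square of a Hamilton cycle \cite{KNP} and tight Hamilton cycles in hypergraphs. The latter have threshold of order $1/n$ \cite{DF}, whereas the algorithm of Allen, Koch, Parczyk \& Person \cite{AKPP} needs $p\geq C\log^3 n/n$. Constructive proofs tend to lose logarithmic factors in placing the last few vertices.

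\medskip
Luria \& Tessler \cite{LT} proved that a Hamiltonian $2$-sphere appears in the random complex of Linial \& Meshulam \cite{LM} at the sharp threshold
\[
p_c=\sqrt{e/(\gamma n)},\qquad \gamma=4^4/3^3 .
\]
Their proof is a second moment computation. In the introduction of \cite{LT} they ask under what conditions a Hamiltonian sphere can be found by an efficient algorithm.

A partial answer comes from the join of a cycle with the boundary of a simplex on $d$ further vertices, the \emph{poles}. For $d=2$ this is the double pyramid of Brown, Erd\H{o}s \& S\'os \cite{BES}. Georgakopoulos, Haslegrave \& Larsson Danielsson \cite{GHL} used it in all dimensions to bound the minimum weight of a spanning sphere by the length of a travelling salesman tour. In our setting, fixing the poles leaves us looking for a Hamilton cycle in a random graph of density $p^d$, so \cite{BFF} applies when $p^d\geq(1+\eps)\log n/n$. We know of no earlier efficient method below this range. When $p^d=C/n$, a positive proportion of the vertices of that graph are isolated.

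\medskip
There is an older problem of the same kind for graphs. Bollob\'as \& Frieze \cite{BF} constructed a spanning triangulation of the $2$-sphere, that is, a spanning maximal planar subgraph, in $G(n,p)$ for $p\geq C(\log n/n)^{1/3}$. They also showed that there is none if $p$ is a small multiple of $n^{-1/3}$. Vakhrushev \& Zhukovskii \cite{VZ} recently proved that the threshold for existence has order $n^{-1/3}$. Here too we know of no earlier efficient algorithm at that density.

\subsection{Our setup}

We write $X_d(n,p)$ for the complex on $[n]$ with complete $(d-1)$-skeleton in which each $(d+1)$-set is a facet independently with probability $p$. The dimension $d\geq2$ is fixed, and \emph{w.h.p.}\ means with probability tending to $1$ as $n\to\infty$. Our algorithms are randomised and are given $p$. Testing whether a set is a facet, or tossing a biased coin, counts as one step. Probabilities refer to both the input and the coins.

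\subsection{Our results}

Our main result is the following. A sphere is called \emph{polytopal} if it is isomorphic to the boundary complex of a simplicial polytope.

\begin{theorem}\label{thm:sphere}
There is an absolute constant $C$ such that for every $d\geq2$ there is an algorithm with running time $O(n^4)$ which, for $p\geq (C/n)^{1/d}$, finds a Hamiltonian $d$-sphere in $X_d(n,p)$ w.h.p. The sphere it finds is polytopal.
\end{theorem}

The algorithm inspects only $O(n^2\log^2n)$ sets, far fewer than there are facets. For $d=2$ the density is optimal up to the value of $C$ by \cite{LT}. For $d\geq3$ it is optimal in the same sense for any algorithm whose output is shellable, by Proposition~\ref{prop:lower}. We make no attempt to optimise $C$, and our method does not reach the sharp constant of \cite{LT}; see Section~\ref{sec:outlook}.

The topology of the sphere plays little part, and we can replace it by any other.

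\begin{theorem}\label{thm:homeo}
For every finite pure $d$-dimensional complex $K$, where $d\geq 2$, there are a constant $C_K$ and a polynomial-time algorithm which, for $p\geq (C_K/n)^{1/d}$, w.h.p.\ finds a subcomplex of $X_d(n,p)$ that is homeomorphic to $K$ and contains every vertex.
\end{theorem}

Finally we treat the problem of Bollob\'as \& Frieze. Our proof does not use \cite{VZ}, and so gives a constructive proof that the threshold has order $n^{-1/3}$.

\begin{theorem}\label{thm:graph}
There are a constant $C$ and a polynomial-time algorithm which, for $p\geq (C/n)^{1/3}$, finds a spanning triangulation of the $2$-sphere in $G(n,p)$ w.h.p. The triangulation it finds is stacked.
\end{theorem}

The proofs share a plan, which belongs to the absorbing method \cite{RRS}. We first set up a main structure that misses a small set $W$ of vertices, and that can give up any subset of a linear-sized set of \emph{helpers}. We then use helpers to attach the vertices of $W$. When $w$ vertices of $W$ remain, we attach the next ones by searching trees of helpers of size about $n/w$, and we keep only $O(\log (n/w))$ helpers per vertex. The sum of these costs is a small multiple of $n$, which is why no logarithm is lost.

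\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:chains} we describe the spheres that we look for, and give the lower bound for shellable spheres. In Section~\ref{sec:main} we deduce Theorems~\ref{thm:sphere} and~\ref{thm:homeo} from three lemmas on sparse random graphs, which are proved in Section~\ref{sec:lemmas}. Theorem~\ref{thm:graph} is proved in Section~\ref{sec:graph}, and Section~\ref{sec:outlook} lists some questions.

\section{Definitions \& preliminaries}\label{sec:prelim}

\subsection{Constants and expanders}

Throughout, $n$ is sufficiently large and
\[
c:=10^7,\qquad \delta:=10^{-4},\qquad m:=\lfloor n/1000\rfloor .
\]
We write $G(U,p)$ for the binomial random graph on a vertex set $U$, and $N(S)$ for the set of vertices outside $S$ with a neighbour in $S$. A graph is an \emph{expander} if it is connected and $|N(S)|>4|S|$ for every vertex set $S$ with $1\leq|S|\leq m$.

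\subsection{Probabilistic tools}

We use the Chernoff bound in the following form: a sum $Z$ of independent indicators with mean $\mu$ satisfies $\Pr(Z\leq(1-\eps)\mu)\leq e^{-\eps^2\mu/2}$. We also use Harris's inequality \cite{Harris}, which says that two decreasing events are positively correlated under a product measure.

If $kp'\leq p$, then an algorithm can \emph{split} a $p$-random set $A$ into $k$ independent $p'$-random sets, all contained in $A$. Indeed, the union of $k$ such sets is $p''$-random, where $p''=1-(1-p')^k\leq p$. So it suffices to keep each element of $A$ with probability $p''/p$, and to distribute the kept elements according to the appropriate conditional law. This can be done separately for each element when it is first inspected. Taking $k=1$ shows that we may always lower $p$.

\section{Spheres built from cycles}\label{sec:chains}

Fix a set $Q$ of $d-1$ vertices and let $V:=[n]\setminus Q$. For a vertex $x\in V$ and a cycle $Z$ with vertices in $V\setminus\{x\}$, let $S(x,Z)$ be the complex with facets
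\[
Q\cup e\quad\text{and}\quad (Q\setminus\{q\})\cup\{x\}\cup e,\qquad e\in E(Z),\ q\in Q .
\]
This is the join of $Z$ with the boundary of the simplex $Q\cup\{x\}$, the sphere used in \cite{GHL}. It is the boundary of the free sum of a polygon and a $(d-1)$-simplex, so it is a polytopal $d$-sphere. We call $x$ its \emph{apex}.

We will glue together several of these spheres, with the same $Q$ but different apexes. A \emph{chain} consists of pairs $(x_0,Z_0),\dots,(x_t,Z_t)$ as above and distinct edges $e_1,\dots,e_t$, such that $e_i\in E(Z_{i-1})\cap E(Z_i)$ and
\[
\big(V(Z_i)\cup\{x_i\}\big)\cap\bigcup_{j<i}\big(V(Z_j)\cup\{x_j\}\big)=e_i
\qquad (1\leq i\leq t).
\]

\begin{proposition}\label{prop:chain}
For any chain, the facets of $S(x_0,Z_0),\dots,S(x_t,Z_t)$ other than $Q\cup e_1,\dots,Q\cup e_t$ form a polytopal $d$-sphere. Its vertex set is $Q\cup\bigcup_i(V(Z_i)\cup\{x_i\})$.
\end{proposition}

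\begin{proof}
We use induction on $t$. The sphere given by the first $t$ pairs has exactly the vertices $Q\cup e_t$ in common with $S(x_t,Z_t)$, and this set is a facet of both. Deleting it from their union forms their connected sum. A connected sum of two polytopal spheres along a facet is polytopal \cite[Chapter~8]{Ziegler}.
\end{proof}

Given $X\sim X_d(n,p)$, call a pair $e\subseteq V$ \emph{good} if $Q\cup e$ is a facet of $X$. Call a triple $\tau\subseteq V$ \emph{good} if $(Q\setminus\{q\})\cup\tau$ is a facet of $X$ for every $q\in Q$. Pairs are good with probability $p$, and triples with probability $r:=p^{d-1}$. All these events are independent, since they involve different $(d+1)$-sets. The sphere of a chain lies in $X$ provided that
\begin{equation}\label{eq:good}
\text{$e$ and $e\cup\{x_i\}$ are good, for every $i$ and every $e\in E(Z_i)$.}
\end{equation}

Polytopal spheres are shellable, so the following routine first moment bound applies to them.

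\begin{proposition}\label{prop:lower}
If $p\leq 2^{-d^2-1}n^{-1/d}$, then w.h.p.\ $X_d(n,p)$ contains no shellable Hamiltonian $d$-sphere.
\end{proposition}

\begin{proof}
Benedetti \& Ziegler \cite{BZ} showed that shellable spheres are locally constructible, and that for large $M$ there are at most $2^{d^2M}$ isomorphism classes of locally constructible $d$-spheres with $M$ facets. By the lower bound theorem \cite{Kalai}, a $d$-sphere with $n$ vertices has at least $M_0:=dn-(d-1)(d+2)$ facets. So the expected number of shellable Hamiltonian spheres is at most
\[
\sum_{M\geq M_0}n!\,(2^{d^2}p)^M\leq 2\,n!\,\big(n^{-1/d}/2\big)^{M_0}\leq n^{O(1)}2^{-dn}=o(1).\qedhere
\]
\end{proof}

\section{Finding the sphere}\label{sec:main}

We need three lemmas about sparse random graphs. The first provides the helpers and the set $W$, and the second produces the main cycle.

\begin{lemma}\label{lem:core}
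Let $|U|=n-d$, let $R\subseteq U$ be a fixed set of size $\lceil n/4\rceil$, and let $H\sim G(U,c/n)$. W.h.p.\ one can find in time $O(n^3)$ a set $W\subseteq U$ with $|W|\leq\delta n$, such that $H[Y]$ is an expander whenever $U\setminus(R\cup W)\subseteq Y\subseteq U\setminus W$.
\end{lemma}

\begin{lemma}\label{lem:cycle}
Let $F$ be an expander on at most $n$ vertices, let $uv$ be an edge of $F$, and let $H'\sim G(V(F),c/n)$. With probability $1-e^{-\Omega(n)}$ one can find in time $O(n^4)$ a Hamilton cycle of $F\cup H'$ that contains $uv$.
\end{lemma}

The third lemma covers half of an arbitrary small set economically.

\begin{lemma}\label{lem:cover}
Let $\{u,v\}$, $W$ and $A$ be disjoint sets with at most $n$ elements in total, where $|W|\leq\delta n$ and $|A|\geq n/5$, and put $s:=|W|+1$. Let $\Gamma$ be a random graph on their union in which the pairs other than $uv$ are edges independently, each with probability at least $c/n$. With probability at least $1/2$ one can find in time $O(n^3)$ a path from $u$ to $v$ in $\Gamma$ that has length at least $3$, contains at least half of $W$, and contains at most $2s\log_2(n/s)$ vertices of $A$.
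\end{lemma}

We postpone the proofs of these lemmas, and first put them together.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
We take $C=4c$, and may assume that $p^d=4c/n$. We will find a chain that satisfies \eqref{eq:good} and contains all of $V$; Proposition~\ref{prop:chain} then gives the theorem. The cycle $Z_0$ will contain most of the vertices. Its apex is chosen first, but the cycle itself is constructed last.

\subsubsection*{Step 1: the helpers}

Split the graph of good pairs into independent graphs $L',L''\sim G(V,p/2)$. Fix $x_0\in V$ and let $U:=V\setminus\{x_0\}$. The edges $e\subseteq U$ of $L'$ for which $e\cup\{x_0\}$ is good form a copy of $G(U,2c/n)$. Split this into independent graphs $H,H'\sim G(U,c/n)$. Both are independent of $L''$ and of all triples in $U$.

Fix $R\subseteq U$ of size $\lceil n/4\rceil$, and apply Lemma~\ref{lem:core} to $H$ to obtain $W$. The \emph{helpers} are the vertices of $R\setminus W$. Choose an edge $e_1$ of the expander $H[U\setminus(R\cup W)]$.

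\subsubsection*{Step 2: covering $W$}

We cover $W$ in at most $T:=\lceil\log^2n\rceil$ rounds. We keep track of a \emph{current edge} $uv$, initially $e_1$, and of a set of \emph{active} vertices, initially the helpers and the vertices of $W$. While $W$ has an active vertex, we play a round as follows.

\begin{enumerate}[(a)]
\item If this is the first round with the current edge $uv$, ask for each active helper $x$ whether $\{x,u,v\}$ is good.
\item Choose an active helper $x$ for which $\{x,u,v\}$ is good, and make it inactive. For each pair $e\neq uv$ of vertices that are active or lie in $\{u,v\}$, ask the single question whether $e\in L''$ and $e\cup\{x\}$ is good. Let $\Gamma$ be the graph of pairs for which the answer is yes.
\item Run the algorithm of Lemma~\ref{lem:cover} on $\Gamma$, with the active part of $W$ in the role of $W$ and the active helpers as $A$. If it returns a path $P$, the round is \emph{successful}. In that case append $(x,P+uv)$ to the chain, make the vertices of $P$ inactive, and let any edge of $P$ be the new current edge.
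\end{enumerate}

We first check that the helpers do not run out. Number the successful rounds $j=0,1,\dots$. In round $j$, between $1$ and $2^{-j}\delta n$ vertices of $W$ are active, so $s\leq 2^{1-j}\delta n$. The function $s\log_2(n/s)$ is increasing in this range. Hence all the paths together contain at most
\[
\sum_{j\geq0}4\delta n\,2^{-j}(j+13)=112\,\delta n<n/50
\]
helpers. At most $T$ further helpers are chosen in (b). So at least $n/4-\delta n-n/50-T>n/5$ helpers are active at all times.

\begin{claim}\label{cl:once}
No triple occurs in two questions.
\end{claim}

\begin{proof}[Proof of claim]
A triple asked about in (b) contains the chosen helper $x$. From then on $x$ is neither active nor an end of the current edge, so it occurs in no later round. Different pairs in the same round give different triples.

Now consider a triple $\{x,u,v\}$ asked about in (a). Its vertices $u$ and $v$ are inactive, so they can occur together in a later question only while $uv$ is the current edge. But (a) is performed once for this edge, and (b) excludes the pair $uv$.
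\end{proof}

\begin{claim}\label{cl:indep}
Given $H$ and all answers received before the questions in (b), the pairs asked about in (b) belong to $\Gamma$ independently, each with probability at least $c/n$.
\end{claim}

\begin{proof}[Proof of claim]
To each pair $e$ attach the indicator of $e\in L''$, together with the indicators of the triples that are asked about with $e$ in (b), in this round or an earlier one. By Claim~\ref{cl:once}, these blocks of variables are disjoint from each other and from the triples asked about in (a). Each answer depends on one block or on one triple from (a). So the blocks remain independent under the conditioning, and the triple $e\cup\{x\}$ is still good with probability $r$, independently of everything else.

If an earlier question about $e$ was answered yes, then $e\in L''$. Otherwise there were $j\leq T$ such questions, all answered no, and $e\in L''$ has conditional probability
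\[
\frac{(p/2)(1-r)^j}{1-p/2+(p/2)(1-r)^j}\geq\frac p2(1-r)^T\geq\frac p4,
\]
since $rT=o(1)$. Thus $e\in\Gamma$ with conditional probability at least $pr/4=c/n$.
\end{proof}

By Claim~\ref{cl:once}, the number of positive answers in (a) is binomial with mean at least $rn/5=\Omega(n^{1/d})$. So w.h.p.\ it exceeds $T$ each time (a) is performed, and the choice in (b) is always possible. By Claim~\ref{cl:indep} and Lemma~\ref{lem:cover}, each round is successful with conditional probability at least $1/2$. At most $1+\log_2n$ successes are needed, so w.h.p.\ $W$ is covered within $T$ rounds.

\subsubsection*{Step 3: the main cycle}

Let $(x_1,Z_1),\dots,(x_t,Z_t)$ be the pairs appended in Step~2. Obtain $Y$ from $U$ by deleting all their apexes and cycle vertices, except for the ends of $e_1$. Helpers chosen in unsuccessful rounds stay in $Y$. We have deleted all of $W$ and otherwise only helpers, so $H[Y]$ is an expander by Lemma~\ref{lem:core}.

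The graph $H'$ is independent of everything used so far. By Lemma~\ref{lem:cycle}, w.h.p.\ we find a Hamilton cycle $Z_0$ of $(H\cup H')[Y]$ through $e_1$. Now $(x_0,Z_0),\dots,(x_t,Z_t)$ is a chain containing all of $V$.

It remains to check \eqref{eq:good}. It holds for $Z_0$ by the definition of $H$ and $H'$, and for the edges of each path $P$ by the definition of $\Gamma$. The remaining edge $e_i$ of $Z_i$ is good because it lies in $H$ or on the previous path, and $e_i\cup\{x_i\}$ is good by the choice of $x_i$. The running time is dominated by Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
Let $K$ have facets $\sigma_1,\dots,\sigma_h$, and take $C_K=4ch^d$. Split $X$ into independent complexes $X_1,\dots,X_h$, each of density $(4c/n)^{1/d}$. Perform Step~1 in $X_1$ and fix $q\in Q$. The set $(Q\setminus\{q\})\cup\{x_0\}\cup e_1$ will be a facet of the final sphere, whatever happens in Steps~2 and~3. Identify $\sigma_1$ with this set, and identify the other vertices of $K$ with distinct helpers, which we make inactive.

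For $i=2,\dots,h$ in turn, write $\sigma_i=Q_i\cup\{u,v\}$ with $|Q_i|=d-1$. Play rounds as in Step~2 in the complex $X_i$, until one is successful. Here $Q_i$ takes the place of $Q$, the empty set takes the place of $W$, and the graph of all good pairs takes the place of $L''$. The analysis above shows that w.h.p.\ we obtain an apex $x$ and a path $P$ from $u$ to $v$, using $O(\log n)$ active helpers, such that every facet of $S(x,P+uv)$ other than $\sigma_i$ lies in $X_i$. These facets form a ball $B_i$ with boundary $\partial\sigma_i$.

Now perform Steps~2 and~3 in $X_1$. In Step~3, also delete from $Y$ the helpers that were used for $K$ and for $B_2,\dots,B_h$. We have lost only $O(\log^2n)$ additional helpers, so the analysis is unchanged. Deleting the facet $\sigma_1$ from the resulting sphere leaves a ball $B_1$ with boundary $\partial\sigma_1$.

Every vertex of $B_i$ outside $\sigma_i$ lies neither in $K$ nor in another ball, and the faces of $B_i$ contained in $\sigma_i$ are exactly those of $\partial\sigma_i$. So $B_1\cup\dots\cup B_h$ is obtained from $K$ by replacing each facet with a ball having the same boundary. It is therefore homeomorphic to $K$, and it contains every vertex.
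\end{proof}

\section{Paths and cycles in sparse random graphs}\label{sec:lemmas}

\subsection{An expander with removable vertices}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $B:=U\setminus R$. W.h.p.\ $H$ has the following three properties.
\begin{enumerate}[(i)]
\item Every set of $a$ vertices, where $1\leq a\leq n/200$, spans fewer than $ca/40$ edges.
\item Any two disjoint sets of $m$ vertices are joined by an edge.
\item Fewer than $\delta n/2$ vertices have fewer than $c/2$ neighbours in $B$.
\end{enumerate}
Indeed, (i) fails with probability at most
\[
\sum_{1\leq a\leq n/200}\left[\frac{en}{a}\Big(\frac{20ea}{n}\Big)^{c/40}\right]^a=o(1),
\]
and (ii) fails with probability at most $4^ne^{-cm^2/n}=o(1)$. If (iii) fails, then some set $D$ of size $\lceil\delta n/2\rceil$ sends fewer than $c|D|/2$ edges to $B\setminus D$. The mean number of such edges is at least $0.74\,c|D|$, so this happens with probability at most $2^ne^{-c|D|/30}=o(1)$.

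Let $W$ initially consist of the vertices counted in (iii). As long as some vertex outside $W$ has at least $c/4$ neighbours in $W$, add it to $W$. Suppose that $|W|$ exceeds $\delta n$ at some point. At the first such moment, more than half of $W$ has been added by this rule. So $W$ spans more than $c|W|/8$ edges, contradicting (i). Thus the process stops with $|W|\leq\delta n$, and then every vertex outside $W$ has more than $c/4$ neighbours in $B\setminus W$.

Let $B\setminus W\subseteq Y\subseteq U\setminus W$. Then $H[Y]$ has minimum degree greater than $c/4$. Suppose that $S\subseteq Y$ satisfies $1\leq|S|\leq m$ and $|N(S)|\leq4|S|$ in $H[Y]$. Then $S\cup N(S)$ has at most $5|S|\leq n/200$ vertices and spans more than $c|S|/8$ edges, contradicting (i). So there is no such $S$. In particular every component of $H[Y]$ has more than $m$ vertices, and $H[Y]$ is connected by (ii).
\end{proof}

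\subsection{A Hamilton cycle through a given edge}

This is P\'osa's rotation argument \cite{Posa}, with one edge protected.

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
We maintain a path $P$ in $F\cup H'$ containing $uv$, starting with this edge alone. Consider a path from $a$ to $b$, and an $F$-neighbour $y$ of $b$ on it whose successor $y'$ is not $b$. If $yy'\neq uv$, then a \emph{rotation} deletes $yy'$ and adds $yb$. This gives a path from $a$ to $y'$ on the same vertices, which still contains $uv$.

Fix one end $a$ of $P$. We build a set $S$ of endpoints, storing one path $P_b$ from $a$ to each $b\in S$. We start with $P$ and its other end. Whenever a rotation of a stored path gives a new endpoint, we add it to $S$ and store the new path. If some $b\in S$ has an $F$-neighbour outside $P$, we extend $P_b$ and start again with this longer path. Suppose this does not happen, and that no rotation of a stored path gives a new endpoint.

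Let $S'$ be the set of vertices that are adjacent along $P$ to a vertex of $S$. We claim that
\begin{equation}\label{eq:posa}
N_F(S)\subseteq S'\cup\{u,v\}.
\end{equation}
Let $y$ be a vertex of $P$ outside $S\cup S'\cup\{u,v\}$. In the rotations that produced the stored paths, every deleted edge has an end in $S$. A rotation that adds an edge at $y$ also deletes one there. It follows by induction that $y$ has the same neighbours on every $P_b$ as on $P$, and none of them is in $S$. If $y$ were an $F$-neighbour of some $b\in S$, then rotating $P_b$ at $y$ would give one of these neighbours as a new endpoint. This proves \eqref{eq:posa}. Hence $|N_F(S)|\leq 2|S|+2\leq4|S|$, and so $|S|>m$.

Repeat this for each path $P_b$, now keeping the end $b$ fixed. Either we find a longer path, or we obtain more than $m^2/2$ distinct pairs, each of which is the pair of ends of a known path on $V(P)$ containing $uv$. In the second case we inspect these pairs in $H'$ one by one, until we find an edge. This gives a cycle on $V(P)$ through $uv$. If the cycle is not spanning then, as $F$ is connected, some vertex $y$ on it has an $F$-neighbour outside it. Delete an edge of the cycle at $y$ other than $uv$, and add the edge to this neighbour. This gives a longer path containing $uv$, and we start again.

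Each stage takes time $O(n^3)$, and there are at most $n$ stages. Fewer than $n$ inspections can find an edge before the algorithm finishes. So it can only get stuck after inspecting more than $m^2/2$ distinct pairs and finding fewer than $n$ edges. Each newly inspected pair is an edge with probability $c/n$, independently of the past. Since $(m^2/2)(c/n)=(5+o(1))n$, the probability of getting stuck is $e^{-\Omega(n)}$.
\end{proof}

\subsection{Covering half of a small set}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $w:=|W|$ and $\beta:=10^{-3}$, and let $\ell$ be the largest integer with $2^\ell s\leq\beta n$. Then $1\leq\ell\leq\log_2(n/s)$ and $2^\ell s>\beta n/2$. Partition $A$ into sets $A^+$ and $A^-$, each of size at least $\lfloor n/10\rfloor$. We first attach trees of depth $\ell$ to the vertices of $W\cup\{u,v\}$, and then link the leaves of these trees.

\subsubsection*{Step 1: growing trees}

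For each vertex of $W\cup\{u\}$ in turn, we try to grow an \emph{out-tree} rooted there, with its other vertices in $A^+$. Level $i$ of the tree will have exactly $2^i$ vertices, for $0\leq i\leq\ell$. The \emph{pool} is the set of vertices of $A^+$ that have not yet been put in any tree, failed trees included. Given level $i<\ell$, we inspect all pairs between this level and the pool. If at least $2^{i+1}$ pool vertices have a neighbour in level $i$, we take $2^{i+1}$ of them as the next level. Otherwise the tree fails.

The trees use fewer than $2^{\ell+1}s\leq2\beta n$ vertices of $A^+$, so the pool always has at least $n/12$ vertices. No pair is inspected twice. Each pool vertex therefore has a neighbour in level $i$ independently, with probability at least $1-e^{-c2^i/n}\geq\frac12\min\{1,c2^i/n\}$. Since $2^{i+1}\leq\beta n$, the expected number of such vertices is at least
\[
\tfrac1{24}\min\{n,\,c2^i\}\geq80\cdot2^i .
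\]
By the Chernoff bound, each tree fails with conditional probability at most $\sum_{i\geq0}e^{-10\cdot2^i}<10^{-4}$.

In the same way, we grow an \emph{in-tree} in $A^-$ from each vertex of $W\cup\{v\}$. Let $W'$ be the set of vertices of $W$ for which neither tree fails. By Markov's inequality, with probability at least $0.99$ we have $|W'|\geq0.9w$ and the trees of $u$ and $v$ do not fail. Assume that this is so.

\subsubsection*{Step 2: linking the trees}

Define a digraph on $W'\cup\{u,v\}$ as follows. For distinct $a\in W'\cup\{u\}$ and $b\in W'\cup\{v\}$, put an arc from $a$ to $b$ if $\Gamma$ has an edge between level $\ell$ of the out-tree of $a$ and level $\ell$ of the in-tree of $b$. No pair between $A^+$ and $A^-$ has been inspected, so the arcs are independent. Each is absent with probability at most
\[
e^{-c4^\ell/n}\leq e^{-c\beta/s}=e^{-10^4/s}.
\]
An arc gives a path in $\Gamma$ that goes down one tree and up the other, and it has $2\ell$ interior vertices. The trees are disjoint apart from their roots. So a directed path from $u$ to $v$ gives a path in $\Gamma$ of length at least $3$, with at most $2\ell s$ vertices in $A$. It remains to find such a directed path through at least $w/2$ vertices of $W'$. If $w=0$, then the arc from $u$ to $v$ will do, and it is absent with probability at most $e^{-10^4}$.

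Let $w\geq1$ and $k:=\lceil w/10\rceil$. Since $s\leq2w$, we have $10^4k^2/s\geq50w$. Hence, except with probability $4^we^{-50w}$, there is an arc from any $k$-subset of $W'$ to any disjoint $k$-subset. We now use the depth-first search argument of Ben-Eliezer, Krivelevich \& Sudakov \cite{BKS}. During a depth-first search of $W'$, the stack is a directed path, and no arc goes from a finished vertex to an unvisited one. At some moment the finished and the unvisited vertices are equal in number, and this number is then at most $k-1$. So at that moment the stack has at least $|W'|-2(k-1)$ vertices.

We have not yet looked at the arcs leaving $u$ or entering $v$. Except with probability $2e^{-10^4k/s}\leq2e^{-500}$, there is an arc from $u$ to one of the first $k$ vertices of this path, and an arc from one of its last $k$ vertices to $v$. The part of the path between these two vertices has at least
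\[
|W'|-4(k-1)>0.9w-0.4w=w/2
\]
vertices, as required.
\end{proof}

\section{Spanning triangulations of random graphs}\label{sec:graph}

To \emph{insert} a vertex into a face of a triangulation means to join it to the three vertices of the face, which creates three new faces. A triangulation of the sphere is \emph{stacked} if it can be obtained from a triangle by insertions. When $p^3=c/n$, a given vertex can be inserted into a given face with probability $c/n$. These events overlap, so we begin by showing that they behave almost independently.

\subsection{Scanning triples}

Let $G\sim G(n,p)$ with $p^3=c/n$. The \emph{question} $(f,v)$, where $f$ is a triple and $v\notin f$, asks whether $v$ is adjacent to all three vertices of $f$. If so, we say that $v$ is \emph{found}, and the three edges become \emph{known}.

To \emph{scan} a triple $f$ for $k\leq4$ vertices in a set $A$ disjoint from $f$, we go through the vertices $v\in A$ and ask $(f,v)$, stopping once $k$ vertices have been found. The scan \emph{succeeds} if this happens. However, we skip $v$ if it is within distance $2$ of $f$ in the graph $J$ formed by the edges known so far and the pairs inside triples scanned so far, including $f$.

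\begin{lemma}\label{lem:scan}
Suppose that an algorithm accesses $G$ only through scans, and scans no triple twice. Suppose also that each vertex lies in at most $T:=\log^5n$ scanned triples and is found at most $T$ times. Then, given all earlier answers, each question is answered yes with probability at least $c/(2n)$. Moreover, given all answers before it starts, a scan in a set of at least $\delta n$ vertices succeeds with probability at least $1-10^{-4}$.
\end{lemma}

\begin{proof}
We argue as in the proof of Janson's inequality by Boppana \& Spencer \cite{BS}. Consider a question $(f,v)$, and let $E$ be the event that its three edges are present. None of them is known, since $v$ was not skipped. Condition on the presence of the known edges, which leaves a product measure. The remaining information is that certain earlier questions were answered no. Write this event as $N_1\cap N_2$, where $N_1$ concerns the questions that share an edge with $(f,v)$, and $N_2$ concerns the others.

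A question that shares the edge $va$, where $a\in f$, has one of two forms.
\begin{itemize}
\item It is $(f',v)$ with $a\in f'\neq f$. Take $b\in f'\setminus f$. The edge $vb$ is not known, since otherwise $vba$ would be a path in $J$.
\item It is $(f',a)$ with $v\in f'$. Take $b\in f'\setminus\{v\}$. The edge $ab$ is not known, for the same reason.
\end{itemize}
So there are at most $6T$ such questions, and each involves an edge that is neither known nor one of the three edges of $(f,v)$. Hence $\Pr(N_1\mid E)\geq1-6Tp$. The event $E$ is independent of $N_2$. Given $E$, the events $N_1$ and $N_2$ are both decreasing. By Harris's inequality,
\[
\Pr(E\mid N_1\cap N_2)\geq\Pr(E\cap N_1\mid N_2)=\Pr(E)\,\Pr(N_1\mid E\cap N_2)\geq p^3(1-6Tp)\geq\frac{c}{2n}.
\]

The graph $J$ has maximum degree at most $9T$, so a scan skips only $O(T^2)$ vertices. A scan in a set of size at least $\delta n$ thus fails with probability at most $\Pr\big(\mathrm{Bin}(\lceil0.9\delta n\rceil,c/(2n))<4\big)<10^{-4}$.
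\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Take $C=27c$, and split the input into independent graphs $G_0,G_1,G_2\sim G(n,(c/n)^{1/3})$. We apply Lemma~\ref{lem:scan} to $G_1$ and to $G_2$ separately, each with its own graph $J$.

Apart from certain distinct starting triples, every triple that we scan will consist of a vertex $v$ found in the scan of some $f$, together with two vertices of $f$. Just before $v$ was found, such a triple was not a triangle of $J$, and afterwards it is one. So it cannot arise twice in this way. The starting triples will contain no vertex that is ever found in the graph concerned. Hence no triple is scanned twice.

\subsubsection*{Step 1: a large triangulation}

Divide the vertices into $\lceil\log n\rceil$ almost equal parts. By a standard second moment calculation, w.h.p.\ each part contains a triangle of $G_0$. Fix one in each part. For each of these triangles in turn we make a \emph{trial} in $G_1$, until a trial succeeds.

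A trial starts afresh from its triangle, with one of the two faces declared \emph{open}. The \emph{pool} initially consists of all vertices outside the $\lceil\log n\rceil$ triangles, and vertices leave it when they are inserted. To \emph{process} an open face $abc$, we cease to call it open and attempt four insertions:
\[
v_1\text{ into }abc,\qquad v_2\text{ into }bcv_1,\qquad v_3\text{ into }cv_1v_2,\qquad v_4\text{ into }v_1v_2v_3 .
\]
Each $v_i$ is sought by scanning the relevant face for one vertex in the pool, and we stop at the first scan that fails. If all four succeed, then we declare two of the three faces containing $v_4$ to be open, and call the third \emph{spare}. These three faces contain none of $a,b,c$. Hence each vertex lies in $O(1)$ scanned triples per trial, and in at most one spare face, so Lemma~\ref{lem:scan} applies.

We process open faces until the pool has at most $n/50$ vertices, in which case the trial succeeds, or until none is left. Processing a face increases the number of open faces by one with conditional probability at least $0.99$, and otherwise decreases it by one. By comparison with a biased random walk, each trial succeeds with conditional probability at least $1/2$. So w.h.p.\ some trial succeeds. It processes at least $0.24n$ faces, and the number of increases is at least the number of decreases minus one. It therefore creates at least $n/9$ spare faces.

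\subsubsection*{Step 2: the helpers}

Take $\lfloor n/20\rfloor$ of the spare faces. Scan them in turn in $G_1$, each for one vertex of the pool, until the pool has at most $\delta n$ vertices. A vertex found in this way leaves the pool and becomes a \emph{helper}. We do not insert it yet, but reserve the face for it. By Lemma~\ref{lem:scan}, w.h.p.\ the pool shrinks to the required size before these faces run out.

We now have at least $n/60$ helpers, and at least $n/20$ spare faces that have not been touched. Let $W$ be the set of vertices that are neither in the triangulation nor helpers. Then $|W|\leq2\delta n$.

\subsubsection*{Step 3: inserting $W$}

We insert the vertices of $W$ one at a time, using $G_2$, and remove them from $W$ as we do so. Suppose that $w\geq1$ of them remain, and let $\ell\geq0$ be minimal with $2^\ell w\geq\delta n$. An \emph{attempt} takes an untouched spare face as its root and grows a tree of ordered triples from it. Level $i$ of the tree has $2^i$ triples, for $0\leq i\leq\ell$. Nothing is inserted while the tree is being grown.

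Given level $i<\ell$, we scan each of its triples $(a,b,c)$ for four \emph{available} helpers. A helper is available if it has not been inserted, has not been found in the present attempt, and has been found fewer than $\log^4n$ times in $G_2$. Each helper $v$ that is found gives a child $(b,c,v)$. If at least half of the scans succeed, we keep $2^{i+1}$ children as the next level. Otherwise the attempt fails.

On reaching level $\ell$, we scan its triples in turn for one vertex of $W$, stopping when one is found. If $y\in W$ is found, we follow the branch from the root to the triple that found it. We insert the $\ell$ helpers on this branch in order, and then insert $y$. These are valid insertions, since each triple on the branch is a face created by the preceding insertion. If no vertex of $W$ is found, the attempt fails. We allow at most $\log^2n$ attempts for each value of $w$, and at most $n/20$ attempts in all.

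Each time a vertex is found, and each time it belongs to a root, it goes on to lie in at most $1+4+16$ scanned triples. So Lemma~\ref{lem:scan} applies. Next we count the helpers that are unavailable.
\begin{itemize}
\item At most $\sum_{w\leq2\delta n}\log_2(n/w)<0.003n$ helpers are ever inserted in this step.
\item At most $8\delta n/w\leq0.0008n$ helpers are found in one attempt.
\item Summing the last bound over all attempts, helpers are found $O(n\log^3n)$ times in total. So only $o(n)$ of them are found $\log^4n$ times.
\end{itemize}
Hence at least $n/100$ helpers are always available, and each scan for helpers succeeds with conditional probability at least $1-10^{-4}$. The attempt therefore fails at level $i<\ell$ with probability at most
\[
2^{2^i}\big(10^{-4}\big)^{2^i/2}=50^{-2^i}.
\]
The vertices of $W$ are isolated in $J$, so they are never skipped. If the attempt fails at level $\ell$, then $2^\ell w\geq\delta n$ consecutive questions are answered no. This has probability at most $e^{-c\delta/2}$. Altogether, each attempt succeeds with conditional probability at least $1/2$. We need at most $2\delta n$ successes, so w.h.p.\ all of $W$ is inserted within the permitted numbers of attempts.

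Finally, insert each remaining helper into the face reserved for it. The result is a stacked triangulation that contains every vertex, and its edges lie in $G_0\cup G_1\cup G_2$. The algorithm performs $O(n\log^3n)$ scans, so it runs in polynomial time.
\end{proof}

\section{Outlook}\label{sec:outlook}

Theorem~\ref{thm:sphere} shows that, for $d=2$, any gap between the existence of a Hamiltonian sphere and our ability to find one is at most a constant factor in $p$. It does not decide whether there is a gap. Our spheres are far from typical, since all but $O(\log n)$ of their vertices have degree $4$, whereas the constant $\gamma$ in $p_c$ comes from counting all triangulations.

\begin{problem}
Determine the infimum of the constants $C$ for which a polynomial-time algorithm finds a Hamiltonian sphere in $X_2(n,\sqrt{C/n})$ w.h.p. Is it larger than $e/\gamma$?
\end{problem}

Both of our algorithms need a main structure that can give up an arbitrary subset of a linear-sized set of vertices. We obtained one from a sparse expander in Section~\ref{sec:main}, and from reserved faces in Section~\ref{sec:graph}. Neither seems to be available for the square of a Hamilton cycle, whose threshold has order $n^{-1/2}$ \cite{KNP}. We expect that finding it efficiently at that density, if this is possible at all, will need a different idea.

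\end{document}
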